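# Carrier localization by non-uniform magnetization in diluted magnetic and ferromagnetic semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly oriented ferromagnetic bubbles have been proposed to raise the resistance of magnetic semiconductors by destroying the antilocalization due to carrier-carrier interactions. This mechanism is calculated here in the weakly localized regime, to all orders in an arbitrary static exchange field and in the triplet interaction amplitude. The interaction correction is shown to be an average, with a positive weight, of the trace of the spin rotation along closed diffusive paths. Every magnetic texture therefore lowers it, and the loss has a universal upper bound. For a local spin splitting of fixed magnitude, well above the temperature, the loss is proved to have a maximum at a finite correlation length. Critical fluctuations give a resistance growing as $\xi^{1-\eta}$, and at long wavelengths their effect exceeds the classical memory effect by a factor of order $(T\tau)^{-3/2}$. For dilute bubbles, the temperature and field dependence is obtained explicitly, with a criterion for negative magnetoresistance.

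**Keywords:** diluted magnetic semiconductors, quantum localization, carrier-carrier interactions, resistance maximum

## 1. Introduction

The resistance of (Ga,Mn)As passes through a maximum near the Curie temperature $T_{\rm C}$, and that of *n*-type II-VI diluted magnetic semiconductors (DMS) rises steeply at low temperatures. A magnetic field suppresses both features. Dietl [1], building on refs. [2,3], assigned them to preformed ferromagnetic bubbles that destroy the antilocalizing triplet part of the interaction correction to the conductivity. The argument was qualitative, and ref. [1] noted that a quantitative theory was missing.

Other theories of the anomaly rely on different mechanisms. These include Boltzmann scattering by spin fluctuations [4], mesoscopic conductance fluctuations [5], and a scaling description that omits the triplet channel and fits the dependence on magnetization [6]. Most recently, Maslov, Yudson and Batista [7] found an anomaly enhanced by classical diffusion, with phase coherence neglected. The interaction correction itself is known for uniform spin splitting and relaxation [8,9] and for point-like magnetic impurities [10]. Its expression through a return probability [11] was derived assuming translational invariance.

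In this paper we first recall the uniform case. We then derive the interaction correction for an arbitrary texture and prove two bounds on it, eqs. (12) and (15). Finally, we apply the result to critical fluctuations, to the resistance maximum, and to dilute bubbles.

## 2. Quantum corrections in uniform doped semiconductors

### 2.1 Weakly localized regime

We set $\hbar=k_{\rm B}=1$ and consider one parabolic band in dimension $d=2$ or 3. The mean free path $l$ and time $\tau$ satisfy $k_Fl\gg1$ and $T\tau\ll1$. The Drude conductivity is $\sigma_0=2e^2N_FD$, where $N_F$ is the density of states per spin and $D$ is the diffusion constant. Spin-orbit scattering relaxes the spin at the rate $1/\tau_{so}$.

The triplet amplitude $\gamma=-F_0^\sigma/(1+F_0^\sigma)$ is positive and need not be small. Interactions in the Cooper channel are neglected. All results are of first order in the inverse conductance.

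### 2.2 Carrier-carrier interactions

We define

$$
\varphi(u)=\frac{(\pi T)^2u}{\sinh^2\pi Tu},\qquad w_t(s)=\int_t^{t+\gamma s}\varphi(u)\,du,\qquad P(t)=\frac{e^{-t/\tau_{so}}}{(4\pi Dt)^{d/2}},\tag{1}
$$

and $\bar w(t)=t^{-1}\int_0^tw_t(s)\,ds$. The function $\varphi$ is positive and decreasing, and $\varphi(u)\le1/u$. Hence

$$
0<\bar w(t)\le\lambda\equiv\frac{1+\gamma}{\gamma}\ln(1+\gamma)-1,\tag{2}
$$

with equality on the right at $T=0$.

In this notation, the known result [8,9] is that each triplet mode contributes $(2e^2D/\pi)\int P\bar w\,dt$ to the conductivity. We recover this in §3.3. If the mode acquires a complex decay rate $\Sigma$, the conductivity drops by

$$
G(\Sigma)=\frac{2e^2D}{\pi}\int_0^\infty P\,\bar w\,(1-e^{-\Sigma t})\,dt=g_1\Sigma-\tfrac12g_2\Sigma^2+\dots\tag{3}
$$

To evaluate the coefficients, we use

$$
\bar w=\int_1^{1+\gamma}db\,\frac{1+\gamma-b}{\gamma}\,t\varphi(bt),\qquad \varphi(u)=2\pi T\sum_{m\ge1}\omega_mu\,e^{-\omega_mu},
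$$

where $\omega_m=2\pi Tm$. For $d=3$ and $1/\tau_{so}=0$, termwise integration gives

$$
g_j=\frac{e^2c_j\,(j+\frac12)!\,\zeta(j+\frac12)}{4\pi^{5/2}\sqrt D}(2\pi T)^{1/2-j},\qquad c_j=\int_1^{1+\gamma}\frac{1+\gamma-b}{\gamma\,b^{j+1/2}}\,db.\tag{4}
$$

As a check, the continuation to $j=0$ gives the $T^{1/2}$ term of the conductivity. For the singlet channel, $\gamma=-1$, it equals $(0.915e^2/3\pi^2)\sqrt{T/D}$, which is eq. (1) of ref. [1].

For $d=3$ and $|\Sigma+1/\tau_{so}|\gg T$, we may put $\bar w=\lambda$, so that

$$
G(\Sigma)=\frac{\lambda e^2}{2\pi^2\sqrt D}\left(\sqrt{\Sigma+1/\tau_{so}}-\sqrt{1/\tau_{so}}\right).\tag{5}
$$

## 3. Effects of a non-uniform exchange field on localization

### 3.1 Model

The localized spins produce a carrier spin splitting $\boldsymbol\Omega(\mathbf r)$, which includes the Fermi-liquid enhancement. We assume that this texture is statistically homogeneous, smooth on the scale $l$, and frozen on the time scales of carrier interference. We also take $\Omega\tau\ll1$. The ratio of $\Omega$ to $T$ is arbitrary, as is its ratio to the diffusion rate across the texture.

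Spin diffusion is governed by

$$
\mathcal L=-D\nabla^2+1/\tau_{so}-\boldsymbol\Omega(\mathbf r)\times,\qquad \mathcal D(\omega)=(\mathcal L+\omega)^{-1},\qquad U_t=e^{-t\mathcal L}.\tag{6}
$$

The current flows along $x$, and $p=-i\partial_x$. The symbol Sp denotes the trace over position and the three spin components, per unit volume and averaged over textures. It is cyclic.

The singlet diffusion mode does not couple to $\boldsymbol\Omega$. We therefore need only the triplet correction $\delta\sigma$, and we define the *loss*

$$
\Delta=\delta\sigma[0]-\delta\sigma[\boldsymbol\Omega].
$$

The corresponding increase of resistivity is $\Delta/\sigma_0^2$.

### 3.2 Linear response

Since $\mathcal L$ and $p$ do not commute, the response has to be derived anew. We start from Finkel'stein's replicated sigma model [9,10],

$$
S=\frac{\pi N_F}{4}\int d^dr\,{\rm Tr}\left\{D(\nabla Q-ie[\hat A,Q])^2-(4\hat\varepsilon+2i\boldsymbol\Omega\cdot\boldsymbol\sigma)Q\right\}+S_{\rm int}+S_{so}.
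$$

The uniform vector potential along $x$ is $\hat A=A(I_n+I_{-n})$, where $(I_n)_{jj'}=\delta_{j-j',n}$ in the fermionic Matsubara indices. A static texture leaves the saddle point $\Lambda={\rm sgn}\,\hat\varepsilon$ unchanged. At this point, the $A^2$ term of the action is $\sigma_0\omega_nA^2/T$ per volume and replica, which fixes the normalization of the conductivity.

We expand $Q=\Lambda+Y-\Lambda Y^2/2$, using the blocks

$$
Y=\begin{pmatrix}0&y\\y^\dagger&0\end{pmatrix},\qquad \hat A=\begin{pmatrix}A_+&B\\B^\dagger&A_-\end{pmatrix},\qquad \mathcal Ay\equiv A_+y-yA_-.
$$

The term linear in both $A$ and $Y$ is a total derivative. Omitting terms of order $A^2$ with zero average, the triplet action is

$$
\frac{2S}{\pi N_F}=(y,\mathcal G^{-1}y)-2De\,(y,p\mathcal Ay)+De^2\left[\|\mathcal Ay\|^2-\|B^\dagger y\|^2-\|yB^\dagger\|^2\right].\tag{7}
$$

Let $y_m$ be the replica-diagonal unit vector equal to $m^{-1/2}$ on the $m$ entries with $j-j'=m$ and $j\ge0>j'$. At Gaussian order, $S_{\rm int}$ acts only on these vectors, where it replaces $\omega_m$ by $(1+\gamma)\omega_m$. Thus, in the sector $j-j'=m$,

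$$
\mathcal G=\mathcal D(\omega_m)+X_m|y_m)(y_m|,\qquad X_m=\mathcal D((1+\gamma)\omega_m)-\mathcal D(\omega_m).
$$

Terms without $X_m$ vanish in the replica limit.

The action of $\mathcal A$ on $y_m$ is found by counting entries. For $I_{-n}$, the two terms of $\mathcal Ay_m$ cancel. For $I_n$, they lie in the sector $m+n$ and occupy $n\le j<m+n$ and $0\le j<m$, with opposite signs. Consequently,

$$
(y_{m+n},\mathcal Ay_m)=0,\qquad \|\mathcal Ay_m\|^2=2\|B^\dagger y_m\|^2=2\|y_mB^\dagger\|^2=2A^2\frac{\min(m,n)}{m}.
$$

The first relation removes the terms with two factors $X$. The second makes the bracket in eq. (7) average to zero.

The Gaussian integration therefore adds to the action only

$$
-4D^2e^2\sum_m\|\mathcal Ay_m\|^2\,{\rm Sp}[X_m\,p\,\mathcal D(\omega_{m+n})\,p].
$$

Dividing by $\omega_nA^2/T$, we obtain

$$
\delta\sigma(i\omega_n)=-\frac{4e^2D^2}{\pi}\sum_{m\ge1}\frac{\min(m,n)}{mn}\,{\rm Sp}\left[X_m\,p\,\mathcal D(\omega_{m+n})\,p\right].\tag{8}
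$$

For commuting operators this is the standard expression; compare eq. (44) of ref. [10].

We now insert $\mathcal D(\omega)=\int_0^\infty e^{-\omega s}U_s\,ds$, and call the two time variables $s$ and $t-s$. Apart from $e^{-\omega_n(t-s)}$, the frequencies enter through

$$
e^{-\omega_mt}-e^{-\omega_m(t+\gamma s)}=\omega_m\int_t^{t+\gamma s}e^{-\omega_mu}\,du.
$$

The sum over $m$ is elementary:

$$
\sum_m\frac{\min(m,n)}{mn}\,\omega_me^{-\omega_mu}=\frac{(\pi T)^2}{\sinh^2\pi Tu}\,\frac{1-e^{-\omega_nu}}{\omega_n}.
$$

It is analytic in $\omega_n$ and tends to $\varphi(u)$ in the d.c. limit. Hence

$$
\delta\sigma=\frac{4e^2D^2}{\pi}\int_0^\infty dt\int_0^tds\,w_t(s)\,C(s),\qquad C(s)={\rm Sp}[U_s\,p\,U_{t-s}\,p].\tag{9}
$$

The usual short-time divergence does not depend on the texture and cancels in $\Delta$.

### 3.3 Sum over closed paths

The two momentum operators hide the sign of eq. (9), but they can be eliminated. Define $\partial O=i[O,x]$, which multiplies the kernel $O(\mathbf r,\mathbf r')$ by $i(x'-x)$. Then

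$$
{\rm Sp}\,\partial O=0,\qquad \partial p=1,\qquad \partial U_t=-2D\int_0^tU_u\,p\,U_{t-u}\,du.
$$

At fixed $t$, introduce $Z={\rm Sp}\,U_t$ and $M(s)={\rm Sp}[\partial U_s\,\partial U_{t-s}]$. The identity ${\rm Sp}\,\partial(pU_t)=0$ and cyclicity give, respectively,

$$
Z=2D\int_0^tC(s)\,ds,\qquad M(s)=4D^2\int_0^sdu\int_0^{t-s}dv\,C(u+v).
$$

Using $C(s)=C(t-s)$, we find

$$
M''=-8D^2C,\qquad M(0)=M(t)=0,\qquad M'(t)=-2DZ.
$$

Since $w_t(0)=0$, two integrations by parts turn eq. (9) into

$$
\delta\sigma=\frac{e^2}{\pi}\int_0^\infty dt\left[Dw_t(t)Z-\frac12\int_0^tw_t''(s)M(s)\,ds\right].\tag{10}
$$

Consider Brownian loops with $\mathbf r(0)=\mathbf r(t)=0$. Let $R$ be the rotation matrix accumulated along a loop, so that $\dot R=\boldsymbol\Omega(\mathbf r(u))\times R$. The Feynman-Kac formula gives

$$
Z=P(t)\langle{\rm tr}R\rangle,\qquad M(s)=P(t)\langle x(s)^2\,{\rm tr}R\rangle,\tag{11}
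$$

where the brackets average over loops and textures. We arrive at the central result,

$$
\boxed{\;\Delta=\frac{e^2}{\pi}\int_0^\infty dt\,P(t)\,\big\langle W\,(3-{\rm tr}R)\big\rangle\;}\tag{12}
$$

with

$$
W=D\int_t^{(1+\gamma)t}\varphi(u)\,du-\frac{\gamma^2}{2}\int_0^t\varphi'(t+\gamma s)\,x(s)^2\,ds.\tag{13}
$$

The weight $W$ does not depend on the texture. Because $\varphi>0$ and $\varphi'<0$, it is positive for every loop, every temperature, and every $\gamma>0$.

Inserting $\langle x(s)^2\rangle=2Ds(t-s)/t$ and integrating by parts, we find

$$
\langle W\rangle=2D\bar w(t).\tag{14}
$$

This reproduces eq. (3) for a uniform system.

### 3.4 Sign and largest magnitude of the effect

If $\vartheta$ is the angle of $R$, then $3-{\rm tr}R=2-2\cos\vartheta\ge0$. Thus $\Delta\ge0$ in both two and three dimensions: no texture can enhance the triplet antilocalization. The reasoning parallels the path-integral proof of the diamagnetic inequality [12].

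Rotation angles are subadditive, so

$$
\vartheta^2\le\Big(\int_0^t|\boldsymbol\Omega|\,du\Big)^2\le t\int_0^t|\boldsymbol\Omega|^2du.
$$

Define $f(v)=2-2\cos\min(\sqrt v,\pi)$. This function is non-decreasing and concave, since $f'=\sin\sqrt v/\sqrt v$ decreases to zero on $[0,\pi^2]$.

We average over textures at a fixed loop, where $W$ is a positive constant. By Jensen's inequality, the average of $3-{\rm tr}R$ is at most $f(\Omega_{\rm rms}^2t^2)$, with $\Omega_{\rm rms}^2=\langle|\boldsymbol\Omega|^2\rangle$. An integration by parts gives

$$
\int_0^\infty v^{-3/2}f(v^2)\,dv=4\int_0^\pi v^{-1/2}\sin v\,dv.
$$

With eqs. (2) and (14), we obtain for $d=3$

$$
\boxed{\;0\le\Delta\le C_0\,\frac{\lambda e^2}{2\pi^2}\sqrt{\frac{2\Omega_{\rm rms}}{D}}\;}\qquad C_0=\sqrt{\frac2\pi}\int_0^\pi\frac{\sin v}{\sqrt v}\,dv\approx1.43.\tag{15}
$$

We do not claim that the upper bound is attained.

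A uniform splitting $\Omega_F$ gives $\Delta_F=2\,{\rm Re}\,G(i\Omega_F)$. For $\Omega_F\gg T,1/\tau_{so}$, this is the right side of eq. (15) with $\Omega_{\rm rms}=\Omega_F$ and $C_0$ replaced by 1. In this limit two conclusions follow.

- At a fixed r.m.s. splitting, magnetic disorder adds at most 43% to the loss of the ordered state.
- A disordered state can have a larger loss than the ordered one only if $\Omega_{\rm rms}>\Omega_F/C_0^2\approx0.49\,\Omega_F$.

The *preformed* local magnetization postulated in ref. [1] is therefore necessary for a peak of this origin.

### 3.5 One-particle interference

The other correction of the same order is the standard Cooperon term [8,13],

$$
\delta\sigma_C=-\frac{e^2D}{\pi}\,{\rm Sp}\left\{(\Pi_t-\Pi_s)\Big[-D\nabla^2+\frac1{\tau_\phi}+\frac{\Pi_t}{\tau_{so}}+\frac i2\boldsymbol\Omega\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\Big]^{-1}\right\}.\tag{16}
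$$

Here Sp runs over four two-particle spin states, $\Pi_t$ and $\Pi_s$ project on the triplet and the singlet, and $\tau_\phi$ is the phase breaking time. The exchange term couples the singlet to the triplet state with zero projection on $\boldsymbol\Omega$, with matrix element $\Omega$.

We denote the associated loss by $\Delta_C$, and put $\kappa_s^2=1/D\tau_\phi$ and $\kappa_t^2=\kappa_s^2+1/D\tau_{so}$. The orbital effect of a weak magnetic field, which acts on this term only, is left out below.

## 4. Resistance anomalies in magnetic semiconductors

### 4.1 Critical fluctuations

Let $d=3$, and let $S(q)$ be the Fourier transform of $\langle\boldsymbol\Omega(0)\cdot\boldsymbol\Omega(\mathbf r)\rangle$. To second order in the splitting, $3-{\rm tr}R=|\int_0^t\boldsymbol\Omega\,du|^2$. Therefore

$$
\Delta+\Delta_C=\int\frac{d^3q}{(2\pi)^3}S(q)\,[K(q)+K_C(q)],\qquad K=\frac{e^2}{\pi}\int dt\,P\,\Big\langle W\Big|\int_0^te^{i\mathbf q\cdot\mathbf r(u)}du\Big|^2\Big\rangle.\tag{17}
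$$

Positivity of $W$ gives $0<K(q)\le K(0)=g_2$.

Let $L=\min(\sqrt{D/T},\sqrt{D\tau_{so}})$. For $qL\gg1$, only time differences of order $1/Dq^2$ contribute to the squared modulus. It then averages to $2t/Dq^2$, and its correlation with $W$ is of order $q^{-4}$. Thus $K\simeq2g_1/Dq^2$.

The second-order expansion of eq. (16) involves the integral

$$
\int\frac{d^3k/(2\pi)^3}{(k^2+\kappa_1^2)^2\,[(\mathbf k+\mathbf q)^2+\kappa_2^2]}=\frac{1}{8\pi\kappa_1[q^2+(\kappa_1+\kappa_2)^2]},
$$

once for each ordering of singlet and triplet, with opposite signs. It yields

$$
K_C(q)=\frac{e^2}{8\pi^2D^2}\,\frac{1/\kappa_s-1/\kappa_t}{q^2+(\kappa_s+\kappa_t)^2}\ge0.\tag{18}
$$

A weak texture thus always raises the resistance through the quantum corrections. Without spin-orbit scattering $K_C=0$, and the effect comes entirely from interactions.

The classical memory effect [7] gives $\delta\rho/\rho\sim\langle V^2\rangle/E_F^2$ for a smooth potential $V$, here $\pm\Omega/2$. In the form of eq. (17), its kernel is a constant of order $K_{\rm cl}=\sigma_0/E_F^2=4e^2\tau^2/3\pi^2l$. For $T\tau_{so}\gg1$, eq. (4) gives

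$$
\frac{K(0)}{K_{\rm cl}}\approx\frac{0.82\,c_2}{(2\pi T\tau)^{3/2}},\qquad \frac{K(q\gg1/L)}{K_{\rm cl}}\approx\frac{3.8\,c_1}{(ql)^2(2\pi T\tau)^{1/2}}.\tag{19}
$$

The parameter $k_Fl$ has cancelled. For $\gamma\sim1$ and $2\pi T_{\rm C}\tau\ll1$, the interaction term dominates over the whole diffusive range $q\ll1/l$, however good the metal.

The temperature dependence differs as well. Above $T_{\rm C}$, $S(q)$ equals $q^{-2+\eta}$ times a function of $q\xi$, where $\xi\propto(T-T_{\rm C})^{-\nu}$. For $l\ll\xi\ll L$, eq. (17) becomes

$$
\Delta=3g_1\Gamma,\qquad \Gamma=\frac{2}{3D}\int\frac{d^3q}{(2\pi)^3}\frac{S(q)}{q^2}\propto\xi^{1-\eta}\propto(T-T_{\rm C})^{-\nu(1-\eta)}.\tag{20}
$$

Here $\Gamma$ is the carrier spin relaxation rate, and the expansion requires $\Gamma\ll D/L^2$. For Heisenberg spins, $\nu(1-\eta)\approx0.68$.

In this window the excess resistance itself grows as an inverse power of $T-T_{\rm C}$, whereas the singular terms of refs. [4,5,7] vanish at $T_{\rm C}$. Since $K$ is bounded, the growth ends at the latest when $\xi\sim L$.

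### 4.2 Resistance maximum

We now describe preformed magnetization by $\boldsymbol\Omega=\Omega\,\mathbf n(\mathbf r/\xi)$, where $\mathbf n$ is a statistically homogeneous and isotropic unit vector field. We assume that its first three derivatives are bounded, and that $\langle\mathbf n(0)\cdot\mathbf n(\mathbf r)\rangle\to0$ at large $r$. We vary $\xi$ at fixed $\Omega$ and $T>0$, with $d=2$ or 3. By dominated convergence in eq. (12), $\Delta$ is continuous in $\xi$.

#### 4.2.1 Short correlation length

Put $\boldsymbol\Phi(u)=\int_0^u\boldsymbol\Omega(\mathbf r(v))\,dv$. Integrating the equation for $R$ by parts gives

$$
\|R-1\|\le|\boldsymbol\Phi(t)|+\Omega\int_0^t|\boldsymbol\Phi(u)|\,du.
$$

The mean square of $\boldsymbol\Phi$ is a double integral of the correlation function of $\mathbf n$, and it vanishes as $\xi\to0$. Since $3-{\rm tr}R\le\min(4,\Omega^2t^2)$, it follows that $\Delta\to0$. Physically, this limit means $l\ll\xi\ll\sqrt{D/\Omega}$.

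#### 4.2.2 Long correlation length

Choose $\hat{\mathbf z}$ along $\mathbf n(0)$, and let $\boldsymbol\epsilon(u)=\xi^{-1}r_i(u)\,\partial_i\mathbf n(0)$, which is transverse. Along the loop, $\mathbf n=(1-\epsilon^2/2)\hat{\mathbf z}+\boldsymbol\epsilon$ to second order. We have dropped a transverse second-order term, since transverse fields do not change ${\rm tr}R$ at linear order.

Let $R_\theta$ denote a rotation about $\hat{\mathbf z}$. For transverse vectors $\mathbf a$ and $\mathbf b$,

$$
{\rm tr}[R_\theta\,(\mathbf a\times)\,R_{\theta'}\,(\mathbf b\times)]=-\mathbf a\cdot R_{\theta'}\mathbf b-\mathbf b\cdot R_\theta\mathbf a.
$$

The part antisymmetric in $\mathbf a$ and $\mathbf b$ averages to zero, because $W$ is invariant under reflection of each coordinate. The remaining second-order change of ${\rm tr}R$ is

$$
\mathcal Q=\Omega\sin\Omega t\int_0^t\epsilon^2du-\frac{\Omega^2}{2}\iint h(|u-v|)\,\boldsymbol\epsilon(u)\cdot\boldsymbol\epsilon(v)\,du\,dv,
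$$

where $h(u)=\cos\Omega u+\cos\Omega(t-u)$. The mean of $h$ over $[0,t]$ is $\bar h=2\sin\Omega t/\Omega t$.

The periodic extension of $h$ obeys $h''=-\Omega^2h+2\Omega\sin\Omega t\,\delta(u)$. Hence

$$
\mathcal Q=-\frac12\iint h(|u-v|)\,\dot{\boldsymbol\epsilon}(u)\cdot\dot{\boldsymbol\epsilon}(v)\,du\,dv.\tag{21}
$$

The loops are Gaussian, with

$$
\langle\dot x(u)\dot x(v)\rangle=2D[\delta(u-v)-1/t],\qquad \langle x(s)\dot x(u)\rangle=2D[\Theta(s-u)-s/t].
$$

Writing $k^2=\langle\partial_i\mathbf n\cdot\partial_i\mathbf n\rangle/\xi^2$, Wick's theorem gives

$$
\langle\mathcal Q\rangle=-Dk^2t\,[h(0)-\bar h],\qquad \langle x(s)^2\mathcal Q\rangle-\langle x(s)^2\rangle\langle\mathcal Q\rangle=-\frac{4D^2k^2}{d}\,H(s),
$$

where $H(s)=\int_0^s\!\int_0^sh(|u-v|)\,du\,dv-s^2\bar h$.

Both $H$ and $H'$ vanish at $s=0$ and $s=t$, and $H''=2[h(s)-\bar h]$. We insert these averages in eq. (12) and move the two derivatives from $w_t$ to $H$. The result is

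$$
\Delta=\Delta_F+Jk^2+O(\xi^{-3}),\tag{22}
$$

$$
J=\frac{2e^2D^2}{\pi}\int_0^\infty dt\,P(t)\int_0^tds\,w_t(s)\left\{h(0)-\bar h-\frac2d\,[h(s)-\bar h]\right\}.\tag{23}
$$

To bound the remainder, note that the third derivative of $R$ with respect to $1/\xi$ is at most a constant times $[\Omega t+(\Omega t)^3]\max|\mathbf r|^3$. This is integrable in eq. (12), because the weight decays exponentially for $t\gg1/T$.

The sign of $J$ follows in two limits. For $\Omega\ll T$, the braces in eq. (23) reduce to

$$
-\Omega^2\left[\left(1-\frac2d\right)\frac{t^2}{6}+\frac{2s(t-s)}{d}\right],
$$

so $J<0$. Slow twisting then lowers the resistance.

For $\Omega\gg T,1/\tau_{so}$, the oscillating terms vanish by the Riemann-Lebesgue lemma, and $\bar h\to0$. The braces may be replaced by 1, so

$$
J\to Dg_1>0.\tag{24}
$$

This agrees with the longitudinal mode relaxing at the rate $Dk^2$, known from spins diffusing in a field gradient [14].

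For a large enough splitting, then, $\Delta(\xi)$ is continuous, starts at zero, and approaches $\Delta_F$ *from above*. It therefore has a maximum, higher than $\Delta_F$, at a finite correlation length. Aligning that texture lowers the loss to $\Delta_F$. This establishes, for the interaction channel, the resistance maximum and the negative magnetoresistance proposed in ref. [1]. The height and position of the peak depend on the statistics of $\mathbf n$, subject in three dimensions to eq. (15).

#### 4.2.3 Competition with weak localization

Twisting also dephases the Cooperon, which lowers the resistance [15]. We evaluate this for $d=3$, in the frame following $\mathbf n$. There the two equal-spin states of eq. (16) acquire decay rates whose sum averages to $Dk^2$. Every other term of order $k^2$ contains a propagator split by $\pm i\Omega$, and vanishes at large $\Omega$. Thus

$$
\Delta_C\to\frac{e^2}{4\pi^2}(\kappa_t-\kappa_s)-\frac{e^2k^2}{8\pi^2\kappa_t}.
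$$

The argument of §4.2.1 also gives $\Delta_C\to0$ at small $\xi$. The *total* quantum correction therefore has a maximum at large splitting whenever $Dg_1>e^2/8\pi^2\kappa_t$.

For $T,1/\tau_\phi\ll1/\tau_{so}\ll\Omega$, eq. (5) gives the total coefficient of $k^2$,

$$
J_{\rm tot}=\frac{e^2\sqrt{D\tau_{so}}}{8\pi^2}\,(2\lambda-1).\tag{25}
$$

In this regime a maximum is guaranteed for $\lambda>1/2$, that is, for $\gamma\gtrsim1.4$.

### 4.3 Temperature dependent localization by dilute bubbles

Consider, in $d=3$, randomly placed spheres of radius $a\gg l$ and density $n_b$. Each carries a splitting $\Omega\mathbf m$, and the unit vectors $\mathbf m$ are independent. We work to leading order in $n_ba^3$ and in the ratios of $a$ to $L$ and $1/\kappa_t$. The strength $\Omega a^2/D$ is arbitrary.

A diffusing carrier meets new bubbles at the Smoluchowski rate $\Gamma_b=4\pi Dan_b$. Its returns to a given bubble take a time of order $a^2/D$, which is short compared with both $1/\Gamma_b$ and the duration of the relevant loops. Encounters therefore form a Poisson process, independent of the large-scale shape of the loop on which $W$ depends.

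Let $\psi(r)$ be the mean rotation produced by one bubble over all visits, for a carrier starting at distance $r$ from its center. The component along $\mathbf m$ is unchanged. A circular component obeys $D\nabla^2\psi=i\Omega\psi$ inside and $\nabla^2\psi=0$ outside, with $\psi(\infty)=1$. This is the absorbing-sphere problem of reaction kinetics, with an imaginary rate.

We match $\psi\propto\sinh(zr/a)/r$ inside to $1-\alpha a/r$ outside, and find

$$
\alpha=\alpha'+i\alpha''=1-\frac{\tanh z}{z},\qquad z^2=\frac{i\Omega a^2}{D}.\tag{26}
$$

Each encounter multiplies the circular component by $\psi(a)=1-\alpha$. The Poisson average is then $\langle R\rangle=e^{-\hat\Sigma t}$, with

$$
\hat\Sigma=\Gamma_b\left[\alpha'(1-\langle\mathbf m\mathbf m\rangle)-\alpha''\langle\mathbf m\rangle\times\right].
$$

For orientations distributed symmetrically about the field axis, eqs. (12) and (14) give

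$$
\Delta=G\Big(\Gamma_b\alpha'\,[1-\langle m_z^2\rangle]\Big)+2\,{\rm Re}\,G\Big(\Gamma_b\Big[\alpha'\,\frac{1+\langle m_z^2\rangle}{2}+i\alpha''\langle m_z\rangle\Big]\Big).\tag{27}
$$

For superparamagnetic bubbles of moment $\mu$ in a field $B$,

$$
\langle m_z\rangle=\coth\frac{\mu B}{T}-\frac{T}{\mu B},\qquad \langle m_z^2\rangle=1-\frac{2T}{\mu B}\langle m_z\rangle.
$$

Equations (3), (26) and (27) then determine the temperature and field dependence from the bubble parameters.

When $\Gamma_b\alpha'\gg T,1/\tau_{so}$, eq. (5) yields

$$
\Delta=\frac{\lambda e^2}{2\pi^2}\sqrt{4\pi an_b}\times\begin{cases}\sqrt{6\alpha'}&\text{random bubbles},\\[2pt] \sqrt{2(|\alpha|+\alpha')}&\text{aligned bubbles}.\end{cases}\tag{28}
$$

For weak bubbles, $\alpha'\simeq\frac{2}{15}(\Omega a^2/D)^2$, so the zero-field loss grows on cooling in proportion to the bubble magnetization. For strong bubbles $\alpha\to1$. The loss then saturates, because spin relaxation is limited by diffusion to the bubbles. A golden-rule scattering rate misses this saturation.

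By eq. (28), alignment reduces the loss if and only if

$$
|\alpha|<2\alpha',\qquad\text{that is,}\qquad\arg\alpha<\pi/3.\tag{29}
$$

This fails for weak bubbles and holds for strong ones, with equality at $\Omega a^2/D\approx1.45$. In the strong limit, the ratio of the two losses is $\sqrt{3/2}$.

The same construction applies to eq. (16). Random bubbles give the singlet the rate $\Gamma_b\alpha'$ and each triplet one third of it, so that

$$
\Delta_C=\frac{e^2}{4\pi^2}\left[\sqrt{\kappa_s^2+\frac{\Gamma_b\alpha'}{D}}-\kappa_s-3\sqrt{\kappa_t^2+\frac{\Gamma_b\alpha'}{3D}}+3\kappa_t\right].\tag{30}
$$

Suppose that $\Gamma_b\alpha'$ also greatly exceeds $1/\tau_\phi$. The total zero-field loss is then positive for $2\sqrt6\,\lambda>\sqrt3-1$, or $\gamma\gtrsim0.33$.

For aligned bubbles, $\Delta_C$ vanishes in this limit. The total spin-related magnetoresistance of strong bubbles is therefore negative for $2(\sqrt6-2)\lambda>\sqrt3-1$, or $\gamma\gtrsim2.8$.

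### 4.4 The case of (Ga,Mn)As

For illustration, $\hbar\Omega=0.1$ eV and $D=1$ cm$^2$/s give $\Delta_F\approx2\times10^2\lambda$ S/cm. Equation (15) then allows an excess of up to about $90\lambda$ S/cm. This is comparable to the conductivities of 30–280 S/cm measured at $T_{\rm C}$ [6].

A maximum at finite $\xi$ is also compatible with a resistance peak lying above $T_{\rm C}$, as observed [16], although that observation does not single out the present mechanism.

These comparisons are only indicative. In (Ga,Mn)As, $k_Fl$ is of order one, $\Omega\tau$ is not small, and the valence band is degenerate. Our results are controlled for the diffusive metal of §3.1. They do not describe the colossal magnetoresistance at the metal-insulator transition, and they take the magnetic texture as given.

## 5. Summary

The triplet interaction correction in a static magnetic texture is a positively weighted average of spin rotations over closed diffusive paths, for any positive triplet amplitude. Every texture reduces it. In three dimensions the reduction obeys the universal bound (15), which shows that a peak of this origin requires preformed local magnetization.

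When the preformed splitting is large, the loss has a maximum at a finite correlation length. This maximum survives the competing weak localization term under the condition following eq. (25). For critical fluctuations with $2\pi T_{\rm C}\tau\ll1$, the interaction correction is parametrically larger than the classical memory effect and grows as $\xi^{1-\eta}$ over an intermediate range. For dilute bubbles, eqs. (26)–(30) give a quantitative theory of temperature dependent localization on the metallic side of the transition.

## References

1. T. Dietl, J. Phys. Soc. Jpn. **77**, 031005 (2008); arXiv:0712.1293.
2. M. Sawicki *et al.*, Phys. Rev. Lett. **56**, 508 (1986).
3. J. Jaroszyński *et al.*, Phys. Rev. B **76**, 045322 (2007).
4. P. G. de Gennes and J. Friedel, J. Phys. Chem. Solids **4**, 71 (1958); M. E. Fisher and J. S. Langer, Phys. Rev. Lett. **20**, 665 (1968).
5. C. Timm, M. E. Raikh and F. von Oppen, Phys. Rev. Lett. **94**, 036602 (2005).
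6. C. P. Moca, B. L. Sheu, N. Samarth, P. Schiffer, B. Jankó and G. Zaránd, Phys. Rev. Lett. **102**, 137203 (2009); arXiv:0705.2016.
7. D. L. Maslov, V. I. Yudson and C. D. Batista, arXiv:2503.04017 (2025).
8. B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak (North-Holland, Amsterdam, 1985), p. 1; P. A. Lee and T. V. Ramakrishnan, Rev. Mod. Phys. **57**, 287 (1985).
9. A. M. Finkel'stein, Sov. Phys. JETP **57**, 97 (1983); Z. Phys. B **56**, 189 (1984).
10. I. S. Burmistrov and E. V. Repin, arXiv:1804.04695 (2018).
11. É. Akkermans and G. Montambaux, *Mesoscopic Physics of Electrons and Photons* (Cambridge University Press, 2007); C. Texier and G. Montambaux, arXiv:0704.0741 (2007).
12. B. Simon, *Functional Integration and Quantum Physics* (Academic Press, New York, 1979).
13. S. Maekawa and H. Fukuyama, J. Phys. Soc. Jpn. **50**, 2516 (1981); S. A. van Langen, H. P. A. Knops, J. C. J. Paasschens and C. W. J. Beenakker, Phys. Rev. B **59**, 2102 (1999).
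14. G. D. Cates, S. R. Schaefer and W. Happer, Phys. Rev. A **37**, 2877 (1988).
15. G. Tatara and H. Fukuyama, Phys. Rev. Lett. **78**, 3773 (1997); Y. Lyanda-Geller, I. L. Aleiner and P. M. Goldbart, Phys. Rev. Lett. **81**, 3215 (1998).
16. M. Wang, R. A. Marshall, K. W. Edmonds, A. W. Rushforth, R. P. Campion and B. L. Gallagher, Appl. Phys. Lett. **104**, 132406 (2014).
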